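\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Polynomial bounds on the radius of analyticity]{Time-independent polynomial bounds on the radius of spatial analyticity for defocusing dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing generalized KdV and nonlinear Schr\"odinger equations on the line, with odd pure-power nonlinearity. We prove that the radius of spatial analyticity stays, for all time, above the minimum of the initial radius and a fixed negative power of the Gevrey norm of the data. This replaces the bound $T^{-\frac12-\epsilon}$ of Baldasso and Correia in their whole range of powers, including the mass-critical ones. For generalized KdV we also show that a negative power of the norm is unavoidable. The main new tool is a many-particle interaction Morawetz inequality for this equation.
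\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting of the problem and main results}
We study real solutions of
\begin{equation}\label{gkdv}\tag{gKdV}
\partial_tu+\partial_x^3u-u^k\partial_xu=0,\qquad u(0)=u_0,
\end{equation}
with $k\ge4$ even, and complex solutions of
\begin{equation}\label{nls}\tag{NLS}
i\partial_tu+\partial_x^2u-|u|^{p-1}u=0,\qquad u(0)=u_0,
\end{equation}
with $p\ge3$ odd. In both cases $x\in\R$, and the problem is globally well-posed in $H^1(\R)$. The data are taken in the Gevrey space $G^{\sigma,1}$, with norm
\[
\|f\|_{G^{\sigma,1}}^2=\int_\R e^{2\sigma|\xi|}(1+\xi^2)|\widehat f(\xi)|^2d\xi .
\]
Its elements extend to bounded holomorphic functions on the strip $|\im z|<\sigma$. The radius of analyticity of a solution is $\sigma(t)=\sup\{\sigma\ge0:u(t)\in G^{\sigma,1}\}$.

For \eqref{gkdv}, Bona, Gruji\'c and Kalisch \cite{BGK} proved that $\sigma(T)\gtrsim T^{-(k^2+3k+2)}$. Baldasso and Panthee \cite{BP} lowered the exponent to $\frac{2k}{k+4}+\epsilon$. For \eqref{nls}, the rate $T^{-1}$ of \cite{Tes,AKS} was improved in \cite{GB} to $T^{-4/5}$ for $p=3$ and to $T^{-2/3}$ for $p>3$. The best bound we know of in the literature is due to Baldasso and Correia \cite{BC}, who obtained
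\begin{equation}\label{old}
\sigma(T)\ge\min\{\sigma_0,\,cT^{-\frac12-\epsilon}\}
\end{equation}
for both equations and data in $G^{\sigma_0,1}$. On the circle, integrability gives time-independent bounds for KdV \cite{KP} and cubic NLS \cite{Mas}. See \cite{AK} for recent algebraic bounds in non-integrable periodic problems.

Our first two results remove $T$ from \eqref{old} and determine the form of the constant. Throughout the paper,
\[
R=2+\|u_0\|_{G^{\sigma_0,1}}.
\]

\begin{theorem}\label{t:kdv}
Let $k\ge4$ be even. There is $A>0$, depending only on $k$, such that for every $\sigma_0>0$ and every real $u_0\in G^{\sigma_0,1}$ the solution of \eqref{gkdv} satisfies
\begin{equation}\label{main}
u\in C(\R;G^{\sigma_*,1}),\qquad \sup_{t\in\R}\|u(t)\|_{G^{\sigma_*,1}}\le R^A,\qquad\text{where }\ \sigma_*=\min\{\sigma_0,R^{-A}\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:nls}
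Let $p\ge3$ be odd. There is $A>0$, depending only on $p$, such that \eqref{main} holds for the solution of \eqref{nls}, for every $\sigma_0>0$ and every $u_0\in G^{\sigma_0,1}$.
\end{theorem}

\begin{remark}
Solutions scatter when $k\ge4$ or $p\ge5$ \cite{D1,FLPV,D2,Nak}, so some time-independent bound is to be expected in those cases. However, for \eqref{gkdv} and for the quintic \eqref{nls}, the cited scattering results are proved by compactness and give no explicit dependence on the data. We do not use them. In particular, \eqref{main} is polynomial also in the mass-critical cases $k=4$ and $p=5$.
\end{remark}

The dependence on time in \eqref{main} is optimal, since the radius may be exactly constant.

\begin{corollary}\label{c:exact}
In either theorem, if $\sigma(0)=\sigma_0<R^{-A(A+2)}$, then $\sigma(t)=\sigma_0$ for all $t\in\R$.
\end{corollary}

This applies, for example, to $\widehat u_0=e^{-\sigma_0|\xi|}(1+\xi^2)^{-1}$ with $\sigma_0$ small. For \eqref{gkdv}, the power of $R$ in $\sigma_*$ reflects actual singularities.

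\begin{theorem}\label{t:upper}
Let $k\ge4$ be even and let $u$ solve \eqref{gkdv} with $u_0=He^{-x^2}$. There is $C=C(k)$ such that, for all large $H$, we have $\sigma(t)\le CH^{-k/3}$ at some time $|t|\le4H^{-k}$.
\end{theorem}

\begin{remark}
Thus, for fixed $\sigma_0$ and large $R$, the smallest radius reached by solutions of \eqref{gkdv} with data of size $R$ lies between $R^{-A}$ and $CR^{-k/3}$. We do not identify the best exponent, and we do not prove an analogue of Theorem \ref{t:upper} for \eqref{nls}.
\end{remark}

Theorem \ref{t:kdv} rests on an a priori estimate that may be of independent interest. For $x\in\R^n$, let $\bar x=\frac1n\sum x_i$ and $r(x)=(\sum_i(x_i-\bar x)^2)^{1/2}$.

\begin{theorem}\label{t:mor}
Let $k\ge2$ be even. There is $n=n(k)\ge6$ such that every $H^1$ solution of \eqref{gkdv} satisfies
\[
\int_\R\int_{\R^n}\frac{(u_x^2+u^{k+2})(t,x_1)\prod_{l=2}^nu^2(t,x_l)}{r(x)^3}\,dx\,dt\lesssim_k\|u_0\|_{L^2}^{2n-2}\int_\R\big((\partial_xu_0)^2+u_0^{k+2}\big)dx .
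\]
\end{theorem}

\subsection{Brief description of the method}
The proof of \eqref{old} iterates an almost conservation law over time steps of fixed length, and each step costs a fixed amount. We instead bound the total exchange between frequencies over all times. There are two ingredients.

\emph{1. An interaction Morawetz inequality.} Tao \cite{Tao} showed that for \eqref{gkdv} the center of energy moves to the left faster than the center of mass; see \cite{KS,St,D1} for applications. Localizing his formula produces errors without a sign. We use the densities of \cite{Tao} in an $n$-particle functional with the convex weight $r$. Weights of this kind were used for NLS, with four particles, in \cite{CHVZ}. In our case the errors have size $n$, while a Hardy-type inequality for tensor products shows that the main terms have size $n^2$.

\emph{2. A descent in frequency.} Following Ifrim and Tataru \cite{IT1,IT4}, we derive bilinear $L^2$ estimates from the mass and momentum densities of narrow frequency blocks. Our solutions are large, so these estimates do not close by smallness. However, the decay given by the Morawetz inequality bounds the exchange at frequencies above $\nu$ by a power \emph{less than one} of the exchange above a fixed fraction of $\nu$. Iterating towards frequency zero gives a polynomial bound. A bootstrap at high frequencies then propagates the exponential weight. The cubic \eqref{nls} is treated separately, using the conservation laws of \cite{KVZ}.

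Section \ref{s:prelim} sets up the frequency decomposition and states the multilinear estimates. Sections \ref{s:kdv} and \ref{s:nls} deduce the results on the radius of analyticity. Theorem \ref{t:mor} is proved in Section \ref{s:mor}, and the multilinear estimates in Section \ref{s:multi}.

\section{Preliminaries}\label{s:prelim}

In \eqref{gkdv} we set $p=k+1$ and multiply $u$ by a constant. Both equations then read
\[
\partial_tu=i\omega(D)u+\cN(u),\qquad D=-i\partial_x,
\]
where $(d,\omega,\cN)=(3,\xi^3,\partial_x(u^p))$ or $(d,\omega,\cN)=(2,-\xi^2,-i|u|^{p-1}u)$. The quantities
\[
M=\int|u|^2dx,\qquad E=\int\Big(\tfrac12|u_x|^2+\tfrac1{p+1}|u|^{p+1}\Big)dx
\]
are conserved. Implicit constants depend only on $p$. The symbol $\cP$ stands for a quantity $CR^C$, and $\cP_\lambda$ for a quantity $CR^C(1+\lambda^{-C})$, where $C=C(p)$ may change from line to line.

\begin{theorem}[{\cite[Theorem 1.1]{BP}, \cite[Theorem 4.1]{AKS}}]\label{t:lwp}
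Let $\sigma>0$ and $u_0\in G^{\sigma,1}$. Then $u\in C([-T_0,T_0];G^{\sigma,1})$ for a time $T_0>0$ that is bounded below on bounded subsets of $G^{\sigma,1}$.
\end{theorem}

By this result and time reversal, \eqref{main} reduces to an a priori estimate. We may assume that $u\in C([0,T];G^{\sigma_*,1})$, and we must bound $\|u(t)\|_{G^{\sigma,1}}$ on $[0,T]$, uniformly in $T$ and in $\sigma<\sigma_*$. Space-time norms are taken over $[0,T]\times\R$. For the rest of this section $p\ge5$.

Fix a small $\delta=\delta(p)>0$ and let $\mathcal D=\{\pm(1+\delta)^j:j\in\mathbb Z\}$. Take a smooth $\varphi\ge0$, supported in $[(1+\delta)^{-1},1+\delta]$, with $\sum_{N\in\mathcal D}\varphi(\xi/N)=1$ for $\xi\ne0$. Put
\[
P_N=\varphi(D/N),\qquad P_{<\lambda}=\sum_{|N|<\lambda}P_N,\qquad u_N=P_Nu,\qquad u_{<\lambda}=P_{<\lambda}u.
\]
We will show that, for some $q=q(p)\in(4,\infty)$, all $N\in\mathcal D$ and all $0<\epsilon\le1$,
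\begin{gather}
\|u\|_{L^\infty_tH^1_x}+\|u\|_{L^q_tL^\infty_x}\le\cP,\label{D1}\\
\|u_N\|_{L^8}^8\le\cP\big(\epsilon\|\partial_x|u_N|^2\|_{L^2}^2+\epsilon^{-C}|N|^{1-d}\big).\label{D2}
\end{gather}

Let $\Lambda\ge1$ and $0\le\sigma\le1/\Lambda$, with $\sigma<\sigma_*$. Define $w_N=e^{\sigma|D|}u_N$ if $|N|\ge\Lambda$, and $w_N=u_N$ otherwise. Let $F_N=(\partial_t-i\omega(D))w_N$. The mass and momentum densities come from the forms
\[
\mu_0(f,g)=f\bar g,\qquad\mu_1(f,g)=\tfrac12(Df\,\bar g+f\,\overline{Dg}).
\]
We measure the size of a block and of its source by
\[
m_N=\|w_N\|_{L^\infty_tL^2_x},\qquad s_N=\sum_{j=0}^1|N|^{-j}\|\re\mu_j(F_N,w_N)\|_{L^1},\qquad y_N^2=m_N^2+s_N.
\]
For the low frequencies, fix an even Schwartz function $\chi\ge0$ with integral one and Fourier support in $[-\delta,\delta]$. With $\chi_\lambda=\lambda\chi(\lambda\,\cdot)$ and $z=u_{<\lambda/2p}$, set
\[
s_{<\lambda}=\sum_{j=0}^1\lambda^{-j}\big\|\chi_\lambda*\re\big(\mu_j(P_{<\lambda}\cN(u),u_{<\lambda})-\mu_j(\cN(z),z)\big)\big\|_{L^1},\qquad y_{<\lambda}^2=M+s_{<\lambda}.
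\]

Given $\lambda>0$ with $\sigma\lambda\le1$, we use the index set $\cI_\lambda=\{0\}\cup\{K\in\mathcal D:|K|\ge\lambda\}$, with the conventions $w_0=u_{<\lambda}$, $y_0=y_{<\lambda}$ and $m_0=1$. For $K\ne0$ and $|K'|\le|K|$, put
\[
\beta(K,K')=|K|^{\frac{1-d}2}(m_Ky_{K'}+m_{K'}y_K).
\]
We call $K$ and $K'$ \emph{close} if $|K-K'|\le10\delta|K|$, or if $d=3$ and $|K+K'|\le10\delta|K|$. Otherwise they are \emph{separated}. Finally, write $f^h=f(t,x+h)$ and
\[
[f_1,\dots,f_l]=\sup_{h_1,\dots,h_l}\|f_1^{h_1}\cdots f_l^{h_l}\|_{L^2}.
\]
Conjugating a factor does not change this quantity. Convolving a factor with a measure multiplies it by at most the total variation of the measure.

The next two lemmas are proved in Section \ref{s:multi}. Both assume \eqref{D1}.

\begin{lemma}\label{l:bil}
Let $K,K'\in\cI_\lambda$ with $K\ne0$ and $|K'|\le|K|$. If $K'=0$, assume that $|K|\ge\lambda/\delta$.
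\begin{enumerate}
\item If $K,K'$ are separated, then $[w_K,w_{K'}]\le\cP_\lambda\beta(K,K')$.
\item If $KK'>0$, then $\sup_h\|\partial_x(w_K\overline{w^h_{K'}})\|_{L^2}\lesssim|K|\beta(K,K')$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:multi}
Let $\nu\ge\lambda/\delta^2$. Let $S=s_N$ with $|N|=\nu$, where either $\nu\ge\Lambda$ or $\sigma=0$; or let $S=s_{<\nu}$ and $\sigma=0$. Then
\[
S\le\cP_\lambda\,\nu^{d-2}\sum\beta(K,K')\,[w_L,w_{L_1},w_{L_2},w_{L_3}]\prod_{i=4}^{p-2}\|w_{L_i}\|_{L^\infty}.
\]
The sum runs over the indices in $\cI_\lambda$ with $|K|\sim|L|$, $\min\{|K|,|L|\}\ge\delta\nu$, $|K'|\le|K|$ and $|L_i|\le|L|$.
\end{lemma}

We also record the Gagliardo--Nirenberg inequality $\|f\|_{L^4_x}^4\lesssim\|f\|_{L^1_x}^2\|f_x\|_{L^2_x}^2$. Applied to $f=|w_K|^2$, it gives
\begin{equation}\label{GN}
\|w_K\|_{L^8}^8\lesssim m_K^4\|\partial_x|w_K|^2\|_{L^2}^2.
\end{equation}

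\section{Radius of analyticity for the generalized KdV equation}\label{s:kdv}

\subsection{Global decay}
Let $\cJ(t)$ denote the integral over $\R^n$ in Theorem \ref{t:mor}, so that $\int\cJ\,dt\le\cP$.

\begin{lemma}\label{l:decay}
Solutions of \eqref{gkdv} satisfy \eqref{D1} and \eqref{D2}.
\end{lemma}

\begin{proof}
The $H^1$ bound follows from the conservation laws. Fix $t$ and let $a=\|u(t)\|_{L^\infty}>0$. Let $B$ be the interval from a maximum point of $|u|$ to the next point where $|u|=a/2$. Then $\int_Bu_x^2\ge a^2/(4|B|)$, so that $|B|\gtrsim a^2/E$. Integrating over $B^n$,
\[
\cJ(t)\gtrsim|B|^{-3}\,a^2|B|^{-1}(a^2|B|)^{n-1}\gtrsim a^{4n-10}E^{5-n}.
\]
This proves \eqref{D1} with $q=4n-10$.

Next let $f=|u_N(t)|^2$ and $\mathcal K=\int_{\R^n}r^{-3}\prod_if(x_i)\,dx$. Given $x_1$ with $f(x_1)>0$, consider the interval $[x_1,x_1+\epsilon/f(x_1)]$. If $f\ge f(x_1)/2$ on it, then
\[
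\int_{\R^{n-1}}r^{-3}\prod_{l\ge2}f(x_l)\,dx_2\cdots dx_n\gtrsim\epsilon^{n-4}f(x_1)^3.
\]
Otherwise the Hardy--Littlewood maximal function of $f'$ at $x_1$ is $\gtrsim f(x_1)^2/\epsilon$. The maximal theorem now gives
\[
\int f^4dx\lesssim\epsilon^2\int f'^2dx+\epsilon^{4-n}\mathcal K.
\]
With $\kappa(x)=|N|(1+N^2x^2)^{-n}$, we have $f\lesssim\kappa*u^2$ and $f\lesssim N^{-2}\kappa*u_x^2$. The kernel $\prod_i\kappa(x_i)$ is dominated by the radial kernel $|N|^n(1+N^2|x|^2)^{-n}$, whose integral over $\R^n$ is $O(1)$. Since $r^{-3}$ is superharmonic for $n\ge6$, we conclude that $\mathcal K\lesssim N^{-2}\cJ(t)$. Integration in time yields \eqref{D2}.
\end{proof}

\subsection{Exchange between frequencies}
This subsection and the next use only \eqref{D1} and \eqref{D2}. We keep $d\in\{2,3\}$ general, for later use.

\begin{lemma}\label{l:seed}
Let $\sigma=0$. For $\nu\ge\delta^2$ we have $s_{<\nu}\le\cP/\nu$, and $s_N\le\cP/\nu$ if $|N|=\nu$.
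\end{lemma}

\begin{proof}
Define
\[
X_\nu=1+\sup_{|N|\ge\nu}y_N^2+\sup_{\nu'\ge\nu}y_{<\nu'}^2.
\]
Since $\|\cN(u)\|_{L^\infty_tL^2_x}\le\cP$, we have the crude bound $X_\nu\le\cP(1+T)$ for all $\nu>0$.

Fix $\nu>0$, and put $\lambda=\delta^2\nu$ and $X=X_\lambda$. By \eqref{D1}, $m_K\le\cP(1+|K|)^{-1}$ for $K\ne0$. Hence $\beta(K,K')^2\le\cP|K|^{1-d}X$. We claim that, for the indices in Lemma \ref{l:multi} and some $\theta'=\theta'(p)<1$,
\begin{equation}\label{four}
[w_L,w_{L_1},w_{L_2},w_{L_3}]^2\le\cP_\nu|L|^{1-d}X^{\theta'}.
\end{equation}

Suppose first that one index, say $L_1$, is separated from $L$. Let $b(t)=\|w_Lw_{L_1}^h\|_{L^2_x}^2$. Then $b\le\cP m_L^2\le\cP|L|^{1-d}$, and Lemma \ref{l:bil} gives $\int b\,dt\le\cP_\nu|L|^{1-d}X$. By H\"older's inequality and \eqref{D1},
\[
\int\|u\|_{L^\infty_x}^4\,b\,dt\le\cP_\nu|L|^{1-d}X^{1-4/q}.
\]
This gives \eqref{four}. Suppose instead that $L_1,L_2,L_3$ are all close to $L$. For each of the four indices $K$, Lemma \ref{l:bil} gives
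\[
\|\partial_x|u_K|^2\|_{L^2}^2\lesssim|K|^{3-d}m_K^2X\le\cP|K|^{1-d}X.
\]
Then \eqref{four} follows from H\"older's inequality and \eqref{D2} with $\epsilon=X^{-1/(C+1)}$.

For each $K$ in Lemma \ref{l:multi}, there are $O(\log^p(2+|K|/\nu))$ choices for the other indices. With $\theta=(1+\theta')/2<1$, we obtain
\begin{equation}\label{rec}
S\le\cP_\nu\,\nu^{d-2}X^\theta\sum_{|K|\ge\delta\nu}|K|^{1-d}\log^p(2+|K|/\nu)\le\cP_\nu\,\nu^{-1}X_{\delta^2\nu}^\theta.
\end{equation}
Hence $X_\nu\le\cP\nu^{-C}X_{\delta^2\nu}^\theta$ for $\nu\le1$. After $J$ iterations,
\[
X_{\delta^4}\le\big(\cP(1+T)\big)^{\theta^J}\prod_{j=0}^{J-1}\big(\cP\delta^{-C(2j+4)}\big)^{\theta^j}.
\]
Letting $J\to\infty$ removes $T$ and gives $X_{\delta^4}\le\cP$. The lemma now follows from \eqref{rec}.
\end{proof}

\subsection{Global result}\label{ss:global}

\begin{proof}[Proof of Theorem \ref{t:kdv}]
We choose $\Lambda\ge1$ below. Let $\sigma\le1/\Lambda$ with $\sigma<\sigma_*$, let $\lambda=\delta^2\Lambda$, and set
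\[
Y^2=\sum_{|N|\ge\Lambda}N^2y_N^2.
\]
Because $\sigma<\sigma_*$, this quantity is finite and continuous in $T$, and $Y\lesssim R$ at $T=0$. We claim that
\begin{equation}\label{boot}
Y^2\le\Lambda\quad\Longrightarrow\quad Y^2\le\cP,
\end{equation}
where $\cP$ does not depend on $\Lambda$.

The $O(1)$ blocks with $\lambda\le|K|<\Lambda$ carry no weight. Lemma \ref{l:seed} therefore gives $|K|y_K^2\le\cP$ for these blocks, and also $y_0\le\cP$. Put $a_K=|K|^{1/2}y_K$ for $K\ne0$, and $a_0=1+y_0+\|w_0\|_{L^\infty}$. Then $m_K+y_K+\|w_K\|_{L^\infty}\lesssim a_K$ for all $K\in\cI_\lambda$. If $Y^2\le\Lambda$, then
\[
\sum_{K\in\cI_\lambda}a_K\le\cP+C\Lambda^{-1/2}Y\le\cP.
\]
For the indices in Lemma \ref{l:multi} we have
\[
\beta(K,K')\lesssim|K|^{\frac{1-d}2}y_Ka_{K'},\qquad[w_L,w_{L_1},w_{L_2},w_{L_3}]\le\cP|L|^{\frac{1-d}2}y_La_{L_1}a_{L_2}a_{L_3}.
\]
The second bound follows from Lemma \ref{l:bil}(1) if some $L_i$ is separated from $L$. Otherwise it follows from $\|w_K\|_{L^8}\lesssim|K|^{(3-d)/8}y_K$, which is a consequence of \eqref{GN} and Lemma \ref{l:bil}(2). Lemma \ref{l:multi} now yields
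\[
s_N\le\cP|N|^{d-2}\sum_{|K|\ge\delta|N|}|K|^{1-d}y_K^2,\qquad|N|\ge\Lambda.
\]
Moreover, $m_N^2\le\|w_N(0)\|_{L^2}^2+2s_N$. Multiplying by $N^2$ and summing,
\[
Y^2\lesssim R^2+\cP\sum_{|K|\ge\delta\Lambda}|K|y_K^2\le\cP+\cP\Lambda^{-1}Y^2\le\cP.
\]
This proves \eqref{boot}.

Take $\Lambda$ to be twice the bound in \eqref{boot}, and take $A$ so large that $\Lambda\le R^A$. Then $\sigma_*\le1/\Lambda$. By continuity in $T$ we have $Y^2\le\Lambda$, and so
\[
\|u(t)\|_{G^{\sigma,1}}\lesssim\|u(t)\|_{H^1}+Y\le\cP
\]
for $0\le t\le T$ and all $\sigma<\sigma_*$. After enlarging $A$, this is the required a priori estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:exact}]
By \eqref{main}, $\sigma(t)\ge\sigma_0$ for all $t$. Suppose that $\sigma(t_1)>\sigma_0$. For $\sigma_1>\sigma_0$ sufficiently close to $\sigma_0$, we have
\[
2+\|u(t_1)\|_{G^{\sigma_1,1}}\le R^{A+2},\qquad\sigma_1<R^{-A(A+2)}.
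\]
Applying \eqref{main} with initial time $t_1$ gives $u_0\in G^{\sigma_1,1}$, a contradiction.
\end{proof}

\subsection{Formation of complex singularities}
The idea is that a large complex value of $u^k$ would travel to the real axis along a characteristic. We select the starting point by a doubling argument, in the spirit of \cite{PQS}.

\begin{proof}[Proof of Theorem \ref{t:upper}]
We use the original form of \eqref{gkdv}. Let $\eta=H^{-k}$ and $w(\tau,x)=H^{-1}u(\eta\tau,x)$, so that
\[
w_\tau=w^kw_x-\eta w_{xxx},\qquad w(0)=e^{-x^2}.
\]
Let $\sigma=C_1\eta^{1/3}$, where $C_1\ge1$ is a large constant and $H$ is so large that $\sigma\le1$. Suppose, for a contradiction, that $w(\tau)\in G^{\sigma,1}$ for all $|\tau|\le4$. By Theorem \ref{t:lwp}, $w$ is then bounded on $\{|\tau|\le4,\ |\im z|<\sigma\}$, holomorphic in $z$, and solves the equation there. Put $W=w^k$. Along a characteristic $\dot z=-W(\tau,z)$,
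\begin{equation}\label{char}
\dot W=-k\eta\,w^{k-1}w_{zzz}.
\end{equation}
Define
\[
\varrho(\tau,z)=\min\{1-|\tau|/4,\ 1-|\im z|/\sigma\},\qquad\Theta=\sup\varrho^5|W|<\infty.
\]

We first show that $\Theta$ is bounded by a constant depending only on $k$. Assume that $\Theta$ is large. Choose $(\tau_0,z_0)$ such that $\varrho_0=\varrho(\tau_0,z_0)$ and $m=|W(\tau_0,z_0)|$ satisfy $\varrho_0^5m\ge\Theta/2$. Then $|W|\le64m$ wherever $\varrho\ge\varrho_0/2$. By \eqref{char} and Cauchy's estimates,
\[
|\dot W|\lesssim C_1^{-3}m\quad\text{if }z\in\R,\ |\tau|\le|\tau_0|,\qquad|\dot W|\lesssim\eta m(\sigma\varrho_0)^{-3}\quad\text{if }\varrho\ge\tfrac23\varrho_0.
\]
The first bound gives $|W(\tau_0,x)|\le1+CC_1^{-3}m\le m/2$ for real $x$. Hence $|W_z|\ge m/(2\sigma)$ somewhere on the segment from $\re z_0$ to $z_0$. The gradient estimate for the harmonic function $\im W$, on a disc of radius $\sigma\varrho_0/4$, provides a point $z_1$ with
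\[
\varrho(\tau_0,z_1)\ge\tfrac34\varrho_0,\qquad h:=|\im W(\tau_0,z_1)|\gtrsim\varrho_0m\gtrsim\Theta\varrho_0^{-4}.
\]
Follow the characteristic from $(\tau_0,z_1)$ in the time direction in which $|\im z|$ decreases, for as long as $|\im W|\ge h/2$. Since $W$ is real on the real axis, this lasts for a time at most $2\sigma/h\lesssim\varrho_0^4/\Theta$. The characteristic therefore stays in $\{\varrho\ge\frac23\varrho_0\}$, and $W$ changes along it by at most
\[
C\eta m(\sigma\varrho_0)^{-3}\sigma/h\lesssim\eta\sigma^{-2}\varrho_0^{-4}\le\varrho_0^{-4}.
\]
For large $\Theta$ this is less than $h/4$, so $|\im W|$ never drops to $h/2$. The characteristic then reaches the real axis with $\im W\ne0$, which is impossible. Thus $\Theta\lesssim1$.

It follows that $|\dot W|\lesssim C_1^{-3}$ along real characteristics for $0\le\tau\le2$. We choose $C_1$ so that $|\dot W|\le1/20$ there. The characteristic from $x=0$ then moves left with speed at least $9/10$. The one from $x=-1$ moves left with speed at most $e^{-4}+1/10$. They meet before $\tau=2$, contradicting uniqueness for $\dot x=-W(\tau,x)$.
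\end{proof}

\section{Radius of analyticity for the nonlinear Schr\"odinger equation}\label{s:nls}

\subsection{Quintic and higher powers}

\begin{proof}[Proof of Theorem \ref{t:nls} for $p\ge5$]
The interaction Morawetz inequality of \cite{PV,CGT} states that $H^1$ solutions of \eqref{nls} satisfy
\[
\|\partial_x|u|^2\|_{L^2}^2\lesssim\|u\|_{L^\infty_tL^2_x}^3\|u_x\|_{L^\infty_tL^2_x}.
\]
By the Gagliardo--Nirenberg inequalities,
\[
\|u\|_{L^6_tL^\infty_x}^6\lesssim M\|\partial_x|u|^2\|_{L^2}^2\le\cP,\qquad\|u\|_{L^8}^8\lesssim M^2\|\partial_x|u|^2\|_{L^2}^2\le\cP.
\]
So \eqref{D1} holds with $q=6$. Take the geometric mean of $\|u_N\|_{L^8}^8\le\cP$ and \eqref{GN} with $\sigma=0$:
\[
\|u_N\|_{L^8}^8\le\cP m_N^2\|\partial_x|u_N|^2\|_{L^2}\le\cP\big(\epsilon\|\partial_x|u_N|^2\|_{L^2}^2+\epsilon^{-1}m_N^4\big).
\]
Since $m_N^4\le\cP|N|^{-1}$, this is \eqref{D2}. Lemma \ref{l:seed} and the proof in Subsection \ref{ss:global} now apply with $d=2$.
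\end{proof}

\subsection{The cubic equation}

\begin{proof}[Proof of Theorem \ref{t:nls} for $p=3$]
The function $v=u/\sqrt2$ solves $iv_t=-v_{xx}+2|v|^2v$. Killip, Vi\c san and Zhang \cite{KVZ} (see also \cite{HKV}) proved that
\[
\alpha(\kappa)=\re\sum_{l\ge1}\frac{(-1)^{l-1}}l\operatorname{tr}\Big\{\big[(\kappa-\partial)^{-1/2}v(\kappa+\partial)^{-1}\bar v(\kappa-\partial)^{-1/2}\big]^l\Big\}
\]
converges and is conserved for Schwartz solutions, once $\kappa$ is large in terms of $\|v\|_{L^2}$. The series is continuous on $L^2$, so the conservation extends to $H^1$ solutions.

We have $(\kappa\mp\partial)^{-1}f(x)=\int_0^\infty e^{-\kappa h}f(x\pm h)\,dh$. The $l$-th trace is therefore an integral over closed paths on the line, made of $l$ left steps alternating with $l$ right steps, with $v$ and $\bar v$ evaluated at the turning points. If the left steps add up to $s$, then so do the right steps. The path then has weight $e^{-2\kappa s}$ and lies in an interval of length $s$. Rescaling the steps and centering the path, we find that the trace equals $\int_0^\infty e^{-2\kappa s}s^{2l-2}W_l(s)\,ds$, where
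\[
W_l(s)=\iint\prod_{i=1}^lv(x+s\theta_i)\,\bar v(x+s\theta_i')\,dx\,d\nu_l(\theta,\theta').
\]
Here $\nu_l$ is a positive measure on $[-\frac12,\frac12]^{2l}$. It is the image of the product of two $(l-1)$-simplices and has mass $((l-1)!)^{-2}$. Thus $\alpha(\kappa)=\int_0^\infty e^{-2\kappa s}\Phi(s)\,ds$, with
\[
\Phi(s)=\int\cos(s\xi)|\widehat v|^2d\xi+\sum_{l\ge2}\frac{(-1)^{l-1}}{2l}s^{2l-2}\big(W_l(s)+\overline{W_l(\bar s)}\big).
\]
For $s>0$, $\Phi(s)$ grows at most exponentially. By uniqueness for the Laplace transform, $\Phi(s)$ is conserved for each $s>0$.

Let $\sigma<\sigma_*$, $a=\|e^{\sigma|D|}v\|_{L^2}$ and $b=\|e^{\sigma|D|}v_x\|_{L^2}$. On horizontal lines in $|\im z|\le\sigma$, the $L^2$, $\dot H^1$ and $L^\infty$ norms of $v$ are at most $a$, $b$ and $\sqrt{ab}$. For $j=0,1,2$ and $|\im s|\le2\sigma$, it follows that
\[
|W_l^{(j)}(s)|\lesssim l^2((l-1)!)^{-2}\,a^{2-j}b^j(ab)^{l-1}.
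\]
Here we integrate by parts in $x$ when two derivatives fall on the same factor. Hence $\Phi$ is holomorphic in $|\im s|<2\sigma_*$, and it is conserved there by analytic continuation. If $\sigma^2ab\le1$, then
\begin{align*}
\Phi(2i\sigma)&=\int\cosh(2\sigma\xi)|\widehat v|^2d\xi+O(\sigma^2a^3b),\\
-\Phi''(2i\sigma)&=\int\xi^2\cosh(2\sigma\xi)|\widehat v|^2d\xi+O(a^3b+\sigma^2ab^3).
\end{align*}
The two integrals are comparable to $a^2$ and $b^2$. As long as $\sigma^2ab$ stays below a small absolute constant, the first identity gives $a\lesssim R$. The second gives $b^2\lesssim R^4+R^3b$, that is, $b\lesssim R^3$. Then $\sigma^2ab\lesssim\sigma^2R^4$, and a continuity argument closes if $\sigma\le cR^{-2}$. This proves \eqref{main}, even with $\sigma_*=\min\{\sigma_0,cR^{-2}\}$.
\end{proof}

\section{Proof of the interaction Morawetz inequality}\label{s:mor}

\subsection{A one-particle inequality}
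In this section, for $s>0$ and $z\in\R$, we write $\av h=\int h(x)e^{-s(x-z)^2}dx$. Given a real $f\in H^2(\R)\setminus\{0\}$, set
\[
m=\av{f^2},\qquad\vartheta=m^{-1}\av{s(x-z)^2f^2}.
\]
Let $V$ be the variance of the probability measure $m^{-1}f^2e^{-s(x-z)^2}dx$. Let $g$ be the component of $f''$ orthogonal to $f$ and $xf$ in the weighted $L^2$ space.

\begin{lemma}\label{l:hardy}
There is an absolute constant $\vartheta_0>0$ such that, if $\vartheta\le\vartheta_0$, then
\[
m/V\lesssim\av{f'^2}\lesssim V\av{g^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $s=1$, $z=0$ and $m=1$. Let $y=x-\av{xf^2}$ and $X=\av{f'^2}$. Note that $V\le\vartheta_0$ and $|x-y|\le\sqrt{\vartheta_0}$. Integrating by parts,
\[
1=-2\av{yff'}+2V\le2\sqrt{VX}+2V.
\]
Hence $VX\ge1/16$, which is the first inequality.

Write $f''=-(\alpha+\beta y)f+g$. Then $\alpha=-\av{ff''}=X-2\av{xff'}$. Since $|\av{xff'}|\le\sqrt{\vartheta_0X}$ and $X\ge1/(16\vartheta_0)$, we have $X/2\le\alpha\le2X$. The function $H=f'^2+(\alpha+\beta y)f^2$ satisfies $H'=2f'g+\beta f^2$. Let $\phi$ be the piecewise linear cutoff equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Then
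\[
(\phi H)'=\beta\phi f^2+h,\qquad h=2\phi f'g+\phi'H.
\]
Put $\Xi=X+\sqrt{X\av{g^2}}$. Since $\int_{1\le|x|\le2}f^2\lesssim\vartheta_0$, we have $\|h\|_{L^1}\lesssim\Xi+\vartheta_0|\beta|$. Integration over $\R$ gives $|\beta|\int\phi f^2\le\|h\|_{L^1}$, and $\int\phi f^2\ge1-\vartheta_0$. For small $\vartheta_0$ it follows that
\[
|\beta|\lesssim\Xi,\qquad\sup_{[-1,1]}|H|\le2\|h\|_{L^1}\lesssim\Xi.
\]
The interval $B=\{|y|\le2\sqrt V\}$ lies in $[-1,1]$, and $\av{1_Bf^2}\ge3/4$ by Chebyshev's inequality. Therefore
\[
\tfrac38X\le\alpha\av{1_Bf^2}\le\av{1_BH}+|\beta|\sqrt V\lesssim\sqrt V\,\Xi.
\]
As $V\le\vartheta_0$ is small, we can absorb the term $\sqrt VX$. This gives $X\lesssim V\av{g^2}$.
\end{proof}

\subsection{The many-particle functional}

\begin{proof}[Proof of Theorem \ref{t:mor}]
We use the form $u_t+u_{xxx}=(u^p)_x$, with $p\ge3$ odd. By the $H^1$ well-posedness and persistence of regularity \cite{KPV}, together with Fatou's lemma, we may assume that $u\in C(\R;H^\infty)$ and $u\not\equiv0$. Until $n$ is fixed, all constants are independent of $n\ge6$.

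\textbf{Step 1. The identity.} As in \cite{Tao}, let $\rho=u^2$ and
\[
\mathsf e=\tfrac12u_x^2+\tfrac1{p+1}u^{p+1},\qquad\mathsf j=3u_x^2+\tfrac{2p}{p+1}u^{p+1},\qquad\mathsf k=\tfrac32u_{xx}^2+2pu^{p-1}u_x^2+\tfrac12u^{2p}.
\]
Then $\rho_t+\rho_{xxx}=\mathsf j_x$ and $\mathsf e_t+\mathsf e_{xxx}=\mathsf k_x$. For a function $h$ on $\R$, put
\[
h^{[i]}=h(x_i)\prod_{l\ne i}u(x_l),\qquad h^{(i)}=h(x_i)\prod_{l\ne i}\rho(x_l).
\]
Subscripts on $r$ denote partial derivatives. Those of order at most four are locally integrable, since $n\ge6$. Define
\[
I(t)=\sum_i\int_{\R^n}r_i\,\mathsf e^{(i)}dx,\qquad\text{so that}\qquad|I|\le nM^{n-1}E.
\]
The two conservation laws give
\[
-I'=\int\sum_ir_{ii}\mathsf k^{(i)}+\int\sum_{i\ne l}r_{il}\,\mathsf e(x_i)\mathsf j(x_l)\prod_{j\ne i,l}\rho(x_j)-\int\sum_{i,l}r_{illl}\,\mathsf e^{(i)}.
\]
With $\phi=-\frac12u_{xx}+\frac1{p+1}u^p$ and $\psi=-3u_{xx}+\frac{2p}{p+1}u^p$, we have
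\begin{gather*}
\mathsf e=u\phi+\tfrac14\rho_{xx},\qquad\mathsf j=u\psi+\tfrac32\rho_{xx},\\
\mathsf k=\phi\psi+\tfrac{(p-1)^2}{2(p+1)^2}u^{2p}+\tfrac{p(p-1)}{p+1}u^{p-1}u_x^2+\tfrac{p+3}{(p+1)^2}(u^{p+1})_{xx}.
\end{gather*}
In particular,
\[
\mathsf e(x_i)\mathsf j(x_l)=(u\phi)(x_i)(u\psi)(x_l)+\tfrac32\mathsf e(x_i)\rho_{xx}(x_l)+\tfrac14\rho_{xx}(x_i)\mathsf j(x_l)-\tfrac38\rho_{xx}(x_i)\rho_{xx}(x_l).
\]
We insert these formulas and integrate by parts. Since $r_{ii}\ge0$, we may drop the term with $u^{p-1}u_x^2$. The result is
\begin{equation}\label{id}
-I'\ge\int\sum_{i,l}r_{il}\phi^{[i]}\psi^{[l]}+\frac{(p-1)^2}{2(p+1)^2}\int\sum_ir_{ii}(u^{2p})^{(i)}+\int\mathcal E,
\end{equation}
where
\[
\mathcal E=\sum_i\Big(\tfrac{p+3}{(p+1)^2}r_{iiii}(u^{p+1})^{(i)}-\sum_lr_{illl}\mathsf e^{(i)}\Big)+\sum_{i\ne l}\Big(r_{illl}\big(\tfrac32\mathsf e+\tfrac14\mathsf j\big)^{(i)}-\tfrac32r_{iill}u_x^{[i]}u_x^{[l]}\Big).
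\]

\textbf{Step 2. The errors.} Let $\zeta_i=(x_i-\bar x)/r$, $\Pi_{il}=\delta_{il}-1/n$ and $\kappa=1-1/n$. Then $\sum\zeta_i=0$, $\sum\zeta_i^2=1$, and
\begin{align*}
r\,r_{il}&=\Pi_{il}-\zeta_i\zeta_l,\\
r^3r_{illl}&=-3\kappa\Pi_{il}+9\Pi_{il}\zeta_l^2+9\kappa\zeta_i\zeta_l-15\zeta_i\zeta_l^3,\\
r^3r_{iill}&=-\kappa^2+3\kappa(\zeta_i^2+\zeta_l^2)-2\Pi_{il}^2+12\Pi_{il}\zeta_i\zeta_l-15\zeta_i^2\zeta_l^2.
\end{align*}
Thus $r_{iiii}$ and $\sum_lr_{illl}$ are $O(r^{-3})$. The last three terms of $r^3r_{iill}$ form a matrix of bounded operator norm. For $Z\in\R^n$, we deduce that
\[
-r^3\sum_{i\ne l}r_{iill}Z_iZ_l\ge\Big(\kappa\sum Z_i\Big)^2-6\Big(\kappa\sum Z_i\Big)\Big(\sum\zeta_l^2Z_l\Big)-C|Z|^2\ge-C|Z|^2,
\]
because $|\sum\zeta_l^2Z_l|\le|Z|$. Taking $Z_i=u_x^{[i]}$ and using the symmetry of $r$, we conclude that $\int\mathcal E\ge-Cn\cJ$.

\textbf{Step 3. The main terms.} The matrix $(r\,r_{il})$ is the orthogonal projection onto the complement of the span of $\mathbf 1=(1,\dots,1)$ and $x$. The Gram determinant of these two vectors is $nr^2$. By the Cauchy--Binet formula,
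\begin{equation}\label{CB}
\sum_{i,l}r_{il}Z_iZ_l=\frac1{nr^3}\sum_{i<j<l}\big((x_j-x_l)Z_i+(x_l-x_i)Z_j+(x_i-x_j)Z_l\big)^2.
\end{equation}
Let $Q(h)=\sum_{i,l}r_{il}h^{[i]}h^{[l]}$ and $Q_0(h)=\sum_ir_{ii}(h^{[i]})^2$. The Cauchy--Schwarz inequality in \eqref{CB} gives $0\le Q\le3Q_0$. Completing the square,
\[
\sum_{i,l}r_{il}\phi^{[i]}\psi^{[l]}=\tfrac32Q\Big(u_{xx}-\tfrac{p+3}{3(p+1)}u^p\Big)-\tfrac{(p-3)^2}{6(p+1)^2}Q(u^p).
\]
The last term is at least $-\frac{(p-3)^2}{2(p+1)^2}Q_0(u^p)$. Since $(p-3)^2<(p-1)^2$, it is dominated by the second term of \eqref{id}, with room to spare. Hence, for some $c=c(p)>0$,
\begin{equation}\label{lower}
-I'\ge c\int\big(Q(u_{xx})+Q_0(u^p)\big)-Cn\cJ.
\end{equation}

\textbf{Step 4. The Hardy inequality.} Since $\sum_i(x_i-z)^2=r^2+n(z-\bar x)^2$, there is $c_n>0$ such that
\begin{equation}\label{gauss}
r^{-3}=c_n\int_\R\int_0^\infty\prod_ie^{-s(x_i-z)^2}\,s\,ds\,dz.
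\end{equation}
Define $m,V,g,\vartheta$ as in Lemma \ref{l:hardy} for $f=u(t)$. Let $d\mu=c_nm^{n-1}s\,ds\,dz$ and $\Psi=\av{u_x^2+u^{p+1}}$. Then $\cJ=\int\Psi\,d\mu$.

For $Z_i=u_{xx}^{[i]}$, the bracket in \eqref{CB} is, up to sign, the determinant of the functions $u,xu,u_{xx}$ at the points $x_i,x_j,x_l$, times the remaining factors of $u$. The weighted integral of the squared determinant is six times the Gram determinant of these three functions, which equals $m^2V\av{g^2}$. Also, the weighted integral of $(x_j-x_l)^2\rho(x_j)\rho(x_l)$ is $2m^2V$. Consequently,
\begin{equation}\label{n2}
\int Q(u_{xx})=\frac6n\binom n3\int V\av{g^2}\,d\mu,\qquad\int Q_0(u^p)=2\binom{n-1}2\int V\av{u^{2p}}\,d\mu.
\end{equation}
Where $\vartheta\le\vartheta_0$, Lemma \ref{l:hardy} and the bound $\av{u^{p+1}}\le m/V+V\av{u^{2p}}$ give $\Psi\lesssim V\av{g^2+u^{2p}}$.

To treat the remaining region, note that inserting the factor $s\sum_i(x_i-z)^2$ in \eqref{gauss} doubles the integral in $s$. By symmetry in $x_2,\dots,x_n$, this gives $(n-1)\int\vartheta\Psi\,d\mu\le2\cJ$. Therefore
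\[
\cJ\le C\int V\av{g^2+u^{2p}}\,d\mu+\frac2{(n-1)\vartheta_0}\cJ.
\]
Since $\cJ$ is finite, we can absorb the last term when $n$ is large. Then \eqref{lower} and \eqref{n2} yield $-I'\ge(c'n^2-Cn)\cJ$, with $c'=c'(p)>0$. We fix $n$ so that $c'n^2-Cn\ge1$ and integrate in time.
\end{proof}

\section{Proof of the multilinear estimates}\label{s:multi}

\subsection{Bilinear estimates}

\begin{proof}[Proof of Lemma \ref{l:bil}]
Let $f=w_K$ and $g=w_{K'}^h$. If $d=3$, we may assume that $K>0$ and $K'\ge0$, because $w_{-K}=\overline{w_K}$. Write $\mu_j[f]=\mu_j(f,f)$, and consider
\[
I_h(t)=\iint_{x>x'}\big(\mu_1[f](x)\,\mu_0[g](x')-\mu_0[f](x)\,\mu_1[g](x')\big)dx\,dx'.
\]
Under the linear flow, the time derivative of a density with symbol $\mu(\xi_1,\xi_2)$ is the $x$-derivative of the density with symbol $\mu\,\frac{\omega(\xi_1)-\omega(\xi_2)}{\xi_1-\xi_2}$. Denote the frequencies of $f,\bar f,g,\bar g$ by $\xi_1,-\xi_2,\xi_3,-\xi_4$; they add up to zero. The linear flow contributes to $-I_h'$ a quartic form $\mathcal Q_h$ with symbol
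\[
\frac{\xi_1+\xi_2-\xi_3-\xi_4}2\Big(\frac{\omega(\xi_1)-\omega(\xi_2)}{\xi_1-\xi_2}-\frac{\omega(\xi_3)-\omega(\xi_4)}{\xi_3-\xi_4}\Big).
\]
This equals $-2(\xi_1-\xi_4)^2$ if $d=2$, and $\frac32(\xi_1-\xi_4)^2(\xi_1+\xi_2+\xi_3+\xi_4)$ if $d=3$. In these two cases, respectively,
\[
\mathcal Q_h=-2\|\partial_x(f\bar g)\|_{L^2_x}^2,\qquad\mathcal Q_h=3\re\int\partial_x(Df\,\bar g+f\,\overline{Dg})\,\overline{\partial_x(f\bar g)}\,dx.
\]
Let $B(h)=\|\partial_x(f\bar g)\|_{L^2}$ and $B=\sup_hB(h)<\infty$. On $f$ and $g$, respectively, $D-K$ and $D-K'$ act as convolutions with kernels of $L^1$ norm at most $C_0\delta|K|$, where $C_0$ is absolute. So for $d=3$,
\[
\int\mathcal Q_h\,dt\ge3K\,B(h)^2-6C_0\delta K\,B^2.
\]
For small $\delta$ we obtain, in both cases,
\begin{equation}\label{coer}
|K|^{d-2}B^2\lesssim\sup_h\Big|\int\mathcal Q_h\,dt\Big|.
\end{equation}

Suppose that $K'\ne0$. The forcing adds the term $2\re\mu_j(F_K,w_K)$ to $\partial_t\mu_j[f]$, and similarly for $g$. Both $\sup_t|I_h|$ and the time integral of these source terms are $\lesssim|K|(m_K^2y_{K'}^2+m_{K'}^2y_K^2)$. By \eqref{coer}, $B\lesssim|K|\beta(K,K')$, which proves (2). If $K,K'$ are separated, then $f\bar g$ has frequencies of size $|K|$. Hence $[w_K,w_{K'}]\lesssim B/|K|$, which proves (1).

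Suppose now that $K'=0$. We average $I_h$ in $h$ against $\chi_\lambda(h-h_0)$. The argument for \eqref{coer} is unchanged if $B^2$ is replaced by $\widetilde B^2=\sup_{h_0}\chi_\lambda*B(\cdot)^2(h_0)$. Moreover $B\lesssim\widetilde B$, because $w_0$ is its own convolution with a Schwartz kernel at scale $1/\lambda$. The averaged source terms of $g$ are controlled by $s_{<\lambda}$, except for $2\re\mu_j(\cN(z),z)$ with $z=u_{<\lambda/2p}$. These exceptional terms are
\[
\tfrac{2p}{p+1}\partial_x(z^{p+1})\quad\text{if }(d,j)=(3,0),\qquad-\tfrac{p-1}{p+1}\partial_x|z|^{p+1}\quad\text{if }(d,j)=(2,1),
\]
and they vanish otherwise. After an integration by parts, they contribute at most $C|K|^{d-2}\Gamma$, where
\[
\Gamma=\sup_h\iint|w_K|^2|z^h|^{p+1}dx\,dt.
\]
Thus
\[
[w_K,w_0]^2\le\cP\beta(K,0)^2+CK^{-2}\Gamma.
\]
Fix a small $c=c(p)>0$. The times at which $\|z\|_{L^\infty_x}^{p-1}\le cK^2$ contribute at most $Cc[w_K,w_0]^2$ to $K^{-2}\Gamma$, and this can be absorbed. By \eqref{D1}, the remaining times have measure at most $\cP|K|^{-2q/(p-1)}$. They contribute at most
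\[
\cP|K|^{-2-2q/(p-1)}m_K^2\le\cP_\lambda|K|^{1-d}m_K^2\le\cP_\lambda\beta(K,0)^2.
\]
This completes the proof of (1).
\end{proof}

\subsection{Estimates for the source terms}

\begin{proof}[Proof of Lemma \ref{l:multi}]
We expand each of the $p$ factors of $\cN(u)$ using $u=u_{<\lambda}+\sum_{|K|\ge\lambda}u_K$. When $S=s_{<\nu}$, we also expand the function $u$ in the second argument of $\mu_j$. Each term then carries $p+1$ indices in $\cI_\lambda$. We call the index of the second argument $K_*$; it equals $N$ when $S=s_N$.

When $S=s_{<\nu}$, the terms in which all indices have modulus less than $\nu/2p$ add up to $\mu_j(\cN(z),z)$ with $z=u_{<\nu/2p}$. They cancel by the definition of $s_{<\nu}$. So in every case we may assume that an index $K$ of largest modulus satisfies $|K|\ge\nu/2p$. In a nonzero term, the frequencies of the $p+1$ factors add up to at most $2\delta\nu$ in modulus. Hence, for small $\delta$, a second index has modulus at least $|K|/2p\ge\delta\nu$.

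\textbf{Case 1.} \emph{Some index is separated from $K$.} Let $K'$ be such an index of least modulus, and let $L$ be an index of largest modulus among the other $p-1$. Then $|L|\ge|K|/2p$. Indeed, either one of these $p-1$ indices is close to $K$, or $K'$ has the least modulus of all.

On the range of $P_N$ we have $e^{\sigma|D|}=e^{\pm\sigma D}$. This operator is a complex translation, so it distributes over the factors of $\cN(u)$. Each resulting factor is the convolution of the corresponding $w_{K''}$, or of its conjugate, with a measure of bounded total variation. For $|K''|\ge\Lambda$, the measure is a Dirac mass or a Poisson kernel. For the unweighted pieces, it is the kernel of a smooth multiplier at frequencies $\lesssim1/\sigma$. The remaining projections and derivatives are convolutions that cost $\nu^{d-2+j}$ in total.

By H\"older's inequality, the term therefore contributes at most
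\[
C\nu^{d-2}[w_K,w_{K'}]\,[w_L,w_{L_1},w_{L_2},w_{L_3}]\prod_{i=4}^{p-2}\|w_{L_i}\|_{L^\infty}
\]
to $S$. We conclude by Lemma \ref{l:bil}(1).

\textbf{Case 2.} \emph{All indices are close to $K$.} Then $|K_*|\sim\nu$, and there are $O(1)$ such terms. If $d=3$, the frequency relation forces exactly $(p+1)/2$ of the factors of $\cN(u)$ to have an index with the sign of $K_*$. We rewrite the others using $u_{-K''}=\overline{u_{K''}}$.

For both equations, the term is then the real part of a multilinear expression in $(p+1)/2$ copies of $u$ and $(p+1)/2$ copies of $\bar u$. Its symbol $\mathfrak m(\xi;\eta)$ is purely imaginary. It is supported where all the variables $\xi_a,\eta_b$ are within $O(\delta)|K_*|$ of $K_*$, and
\[
|\partial^\alpha\mathfrak m|\lesssim_\alpha\nu^{d-2+j-|\alpha|}e^{3\sigma\nu}.
\]
Twice the real part has symbol $\mathfrak m(\xi;\eta)+\overline{\mathfrak m(\eta;\xi)}$, which vanishes when all the variables coincide. By Taylor's formula, this symbol equals
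\[
\sum_{a,b}(\xi_a-\eta_b)\,\mathfrak m_{ab}(\xi;\eta),\qquad|\partial^\alpha\mathfrak m_{ab}|\lesssim_\alpha\nu^{d-3+j-|\alpha|}e^{3\sigma\nu}.
\]
After multiplication by a cutoff, each $\mathfrak m_{ab}$ is supported in a slightly larger cube.

Now expand every factor into blocks again. All the indices that occur are comparable to $K_*$ and have its sign. If one of them has modulus less than $\Lambda$, then $\sigma\nu\lesssim1$. Otherwise, writing the $p+1\ge6$ blocks in terms of the $w$'s multiplies the symbol by a factor at most $e^{-5\sigma\nu}$, with each derivative of that factor costing $\sigma$. In either case the new symbols have inverse Fourier transforms of $L^1$ norm $\lesssim\nu^{d-3+j}$.

The factor $\xi_a-\eta_b$ puts a derivative on the product of one block and one conjugate block. We estimate this pair by Lemma \ref{l:bil}(2), four further factors in $L^2$, and the rest in $L^\infty$. This gives a bounded number of terms of the required form.
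\end{proof}

\end{document}
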